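# Short proofs of the two main theorems on selective monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A selective monitor watches a labelled Markov chain and must decide whether the run satisfies a property, while reading as few letters as possible. Grigore and Kiefer proved that comparing the optimal expected cost with a threshold is undecidable, and that maximal procrastination is optimal for non-hidden chains. We give short proofs of both theorems. The first follows from an exact formula for the optimal cost of a parity game played by the monitor. The second follows by cutting each run into disjoint windows, each of which forces a read.

## 1. Known results and what is new

Grigore and Kiefer [1] call the following their main negative and main positive results. The terms are defined in Sections 2 and 4.

**Theorem A.** Given a labelled Markov chain and a DFA, it is undecidable whether $c_{\inf}<3$, even when a diagnoser exists.

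**Theorem B.** Let the chain be non-hidden. Every procrastination policy $\rho_K$ is feasible, and for every feasible policy $\rho$ there is $K\in\mathbb N$ with $\mathbb E\,C_{\rho_K}\le \mathbb E\,C_\rho$.

The only earlier proofs I know are theirs. The comparison below is with the full arXiv version of [1]. The journal version [2] announces the same results; I have not examined its proofs.

**The proof of Theorem A.** The proof in [1] simulates a probabilistic automaton and offers the monitor a gamble in every round. A failed gamble leaks information that may be useful later. To control this, the proof uses two copies of the automaton, sixteen four-bit blocks, a six-case analysis with subcases, and an extremal argument.

We offer the gamble only once, and use parity to force every earlier read. The optimal cost can then be written down exactly. This also strengthens the theorem:

- One fixed three-state DFA over a fixed seven-letter alphabet suffices.
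- The threshold 3 can be replaced by any rational $\theta>1$, and this range is sharp.

**The proof of Theorem B.** The proof in [1] develops a belief automaton, characterises confusion by language equivalence, and proves a geometric estimate for the last observations. It compares two policies by a four-case induction on their beliefs and costs.

We use two short lemmas instead. One says that procrastination loses no relevant information. The other says that every feasible policy reads in each of $N$ disjoint windows, where $N$ depends only on the run. It follows that $c_{\inf}=\mathbb E N$.

**Borrowed ideas.** From [1] come the source problem of the reduction, the idea of a gamble with parity as the fallback, and the final split into a strict case and an equality case. Our Lemmas 1 and 2 take over the roles of their lemmas on confusion. The flipping argument is the standard decision-tree lower bound for parity, and the window argument is the standard proof that greedy interval piercing is optimal.

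No result of [1] is assumed. Apart from basic probability, the only external input is the undecidability of emptiness for probabilistic automata, which [1] also uses. We do not revisit the PSPACE and polynomial-time results of [1].

## 2. Definitions

A *labelled Markov chain* has a finite state set $S$, an initial state, and a finite alphabet $\Sigma$. In state $s$ it emits $a$ and moves to $s'$ with probability $M(a)(s,s')$. In decision problems these probabilities are rational. The *run* is the emitted word $w=w_1w_2\cdots$. Its law is $\Pr$, or $\Pr_s$ if the chain starts in $s$. We write $w[t]=w_1\cdots w_t$. The chain is *non-hidden* if each letter determines the state entered when it is emitted.

A DFA with an absorbing accepting state $f$ defines the set $L\subseteq\Sigma^\omega$ of runs that drive it to $f$. The *verdict* of a run is whether it lies in $L$.

A *view* is a finite word $v$ over $\Sigma\cup\{\bot\}$, where the blank $\bot$ stands for an unread letter. Let $[v]$ be the set of runs that agree with $v$ at its non-blank positions. The view is *possible* if $\Pr[v]>0$. It is *deciding* if
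$$\Pr([v]\cap L)=0\qquad\text{or}\qquad \Pr([v]\setminus L)=0 .$$
Filling in blanks or appending symbols can only shrink $[v]$. Hence:

> **(M)** A deciding view stays deciding when blanks are filled in or symbols are appended.

A *policy* $\rho$ is an arbitrary function that says, given the view so far, whether to read or skip the next letter. It *decides* a run if it produces a deciding view on it. Its *cost* $C_\rho$ is the number of letters read up to the first deciding view. We may assume that it reads nothing afterwards, so $C_\rho$ is its total number of reads.

A policy is *feasible* if it decides with the same probability as the policy that reads everything. It is a *diagnoser* if it decides almost surely. Put
$$c_{\inf}=\inf\{\mathbb E\,C_\rho:\rho\text{ feasible}\}.$$
By (M), reading everything decides every run that any policy decides. So when a diagnoser exists, as it will throughout, the feasible policies are exactly the diagnosers.

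## 3. Proof of Theorem A

A *probabilistic automaton* over $\{0,1\}$ consists of a finite set $X$, a start state $x_0$, a set $F\subseteq X$, and two rational stochastic $X\times X$ matrices $A_0,A_1$. It accepts $u=u_1\cdots u_n$ with probability
$$p(u)=\sum_{x\in F}(A_{u_1}\cdots A_{u_n})(x_0,x).$$
It is undecidable whether a given such automaton has a word $u$ with $p(u)>\frac12$. This goes back to Nasu and Honda [3], with another proof by Condon and Lipton [4]. For the form used here, see Rote [5, Theorem 1].

### The construction

The alphabet is $\{0,1,\#,\lozenge,\mathsf{eq},\mathsf{ne},?\}$. The chain starts in $x_0$. In a state $x\in X$ it chooses one of $0,1,\lozenge,\#$ uniformly at random.

- On a bit $b$, it emits $b$ and moves according to $A_b$.
- On $\lozenge$, it emits $\lozenge$ forever.
- On $\#$, it draws independent fair bits $y,z$, emits $\#\,h\,y\,z$, and then emits $\lozenge$ forever. The *hint* $h$ is $?$ if $x\notin F$. If $x\in F$, it is $\mathsf{eq}$ when $y=z$ and $\mathsf{ne}$ when $y\ne z$.

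This needs only finitely many extra states, which store the part of $hyz$ not yet emitted.

The DFA has states *even* (initial), *odd* and $f$. The letter $1$ swaps *even* and *odd*, the letter $\lozenge$ sends *odd* to $f$, and all other transitions are loops.

Every run of the chain has the form
$$u\,\lozenge^\omega\qquad\text{or}\qquad u\,\#\,h\,y\,z\,\lozenge^\omega\qquad(u\in\{0,1\}^*),$$
and it lies in $L$ exactly when it contains an odd number of 1s. We have $\Pr[u\lozenge]=\Pr[u\#]=4^{-|u|-1}$. Given the prefix $u\#$, the hint differs from $?$ with probability $p(u)$. Reading up to the first $\lozenge$ decides every run, so a diagnoser exists.

### The optimal cost

Call a run of positive probability an *atom*. The chain has countably many runs, so almost every run is an atom. Let $\rho$ be feasible.

> **(F)** If $w,w'$ are atoms of opposite parity, then on $w$ the policy $\rho$ reads a position where $w$ and $w'$ differ.

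Otherwise every view produced on $w$ also matches $w'$, and $\rho$ fails to decide the atom $w$.

**Step 1: $\rho$ reads every letter up to and including the first $\#$ or $\lozenge$.** If not, there is $u\in\{0,1\}^*$ such that $\rho$, having read all of $u$, skips the next letter. The atoms $u0\lozenge^\omega$ and $u1\lozenge^\omega$ then contradict (F). The number of these reads is geometric with mean 2.

**Step 2: on an atom $u\#hyz\lozenge^\omega$, $\rho$ reads both $y$ and $z$, unless it reads a hint other than $?$.** Flip $y$, and if $h\ne{?}$ also exchange $\mathsf{eq}$ and $\mathsf{ne}$. The new run has the same probability and the opposite parity. By (F), $\rho$ reads $y$ or reads a hint other than $?$. The same holds for $z$.

**Step 3: the one remaining choice.** After seeing $u\#$, the policy either skips or reads the hint. If it skips, it pays at least 2 more. If it reads, it pays on average at least
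$$1+2(1-p(u))=3-2p(u)$$
more. Both bounds can be attained, because the parity of $u$ is known and either $yz$ or a hint other than $?$ supplies the remaining parity. The choice can be made separately for each $u$. Since $\sum_u4^{-|u|-1}=\frac12$, we obtain
$$
c_{\inf}=2+\sum_{u}4^{-|u|-1}\min\{2,\;3-2p(u)\}
=3-\sum_{u}4^{-|u|-1}\max\{0,\;2p(u)-1\}.
$$
So $c_{\inf}<3$ if and only if $p(u)>\frac12$ for some $u$. ∎

**Other thresholds.** Fix a rational $\theta>1$. Choose a rational $\gamma>0$ with $1+2\gamma<\theta$ and $\gamma\theta<1$, and put $\alpha=1-(1+2\gamma)/\theta$. Give $0,1,\#,\lozenge$ the positive probabilities $\alpha/2,\ \alpha/2,\ \gamma,\ 1-\alpha-\gamma$. The same three steps give
$$c_{\inf}=\frac{1+2\gamma}{1-\alpha}-\gamma\sum_u(\alpha/2)^{|u|}\max\{0,\;2p(u)-1\}.$$
The first term is $\theta$, so whether $c_{\inf}<\theta$ is undecidable.

For $0<\theta\le1$ the question is decidable when a diagnoser exists. If $\Pr(L)\in\{0,1\}$, which a graph search can test, then $c_{\inf}=0$. Otherwise a diagnoser must read a letter, so $c_{\inf}\ge1$.

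## 4. Proof of Theorem B

From now on the chain is non-hidden. We ignore the null set of runs that have an impossible prefix.

### Outlooks and the decision time

The *outlook* of a possible view $v$ is the joint law, conditional on $[v]$, of the verdict and the rest of the run after position $|v|$. It determines which views extending $v$, including $v$ itself, are deciding.

A *completion* of $v$ is a possible word $u\in\Sigma^{|v|}$ obtained by filling in all its blanks. The outlook of $v$ is a mixture, with positive weights, of the outlooks of its completions.

A possible word $u\in\Sigma^*$ determines the current states $(s,q)$ of the chain and the DFA. This pair, the *type* of $u$, determines its outlook. So words without blanks have only finitely many outlooks.

Let $T$ be the least $t$ such that $w[t]$ is deciding. By (M), $w[t]$ is deciding exactly when $t\ge T$. We claim that
$$\mathbb E\,T<\infty. \tag{1}$$
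From each non-deciding type, some continuation of positive probability drives the DFA to $f$. There are finitely many types, so there are $m$ and $\beta>0$ with $\Pr(T>t+m)\le(1-\beta)\Pr(T>t)$ for all $t$. This proves (1). In particular, a diagnoser exists.

### The procrastination policy

A view $v$ of length $n$ is *safe* ("not confused" in [1]) if, for almost every $w\in[v]$, the sequence $v\,w_{n+1}w_{n+2}\cdots$ has a deciding prefix. By (1), every word without blanks is safe. For safe $v$ put
$$\operatorname{cras}(v)=\sup\{k: v\bot^k\text{ is safe}\}\in\mathbb N\cup\{\infty\}.$$
For possible $v$, this depends only on the outlook of $v$. By (M), $v\bot^k$ is safe for every finite $k\le\operatorname{cras}(v)$, and then so is $v\bot^ka$ for every letter $a$.

The policy $\rho_K$ applies the following rule at the start and after each read:

> If the current view $v$ is deciding, stop. Otherwise skip $\min\{K,\operatorname{cras}(v)\}$ letters and read the next one.

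The view is safe each time the rule is applied. Section 5 checks that this is the policy implemented by the monitor in [1].

### Two lemmas

**Lemma 1 (nothing is lost).** *Let $v$ be a possible safe view that is empty or ends in a letter. Then $v$ has the same outlook as each of its completions.*

*Proof.* All completions of $v$ leave the chain in the same state $s$. So given any completion, or given $v$, the rest $r$ of the run has law $\Pr_s$.

By safety, almost every $r$ has a prefix $x$ such that $vx$ is deciding. For each such $x$ the verdict is almost surely constant on $[vx]$. Every completion $u$ has positive probability, so for $\Pr_s$-almost every $r\in[x]$ all the runs $ur$ have that same verdict.

There are countably many $x$. Hence for almost every $r$ the verdict of $ur$ does not depend on the completion $u$. So all completions have the same outlook, and their mixture has it too. ∎

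**Lemma 2 (no feasible policy waits longer).** *Let $\rho$ be feasible and let $u\in\Sigma^*$ be possible and not deciding. There is a finite $d(u)\le\operatorname{cras}(u)+1$ such that, on every run in $[u]$, the first read of $\rho$ after position $|u|$ is at position $|u|+d(u)$.*

*Proof.* The policy has the same view on all runs in $[u]$ until its first read after position $|u|$. So it skips the same number $k$ of further letters on all of them. If $k=\infty$, every view it produces on $[u]$ matches all of $[u]$ and so is not deciding. This contradicts feasibility, so $k$ is finite.

For $w\in[u]$, the sequence $u\bot^k w_{|u|+k+1}w_{|u|+k+2}\cdots$ arises from what $\rho$ sees by filling in blanks. Since $\rho$ decides almost surely, (M) shows that $u\bot^k$ is safe. Take $d(u)=k+1$. ∎

### The proof

By Lemma 1, whenever $\rho_K$ applies its rule, it acts as if it had seen the whole prefix. So it reads at the times $t_1,t_2,\dots$ given by
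$$t_0=0,\qquad t_{i+1}=t_i+1+\min\{K,\operatorname{cras}(w[t_i])\},$$
and it decides at the first $t_i\ge T$. Hence $\rho_K$ is feasible and $C_{\rho_K}\le T$.

Now remove the cap $K$. Put
$$\tau_0=0,\qquad \tau_{i+1}=\tau_i+1+\operatorname{cras}(w[\tau_i]),$$
and stop at the first index $N$ with $\tau_N\ge T$. This gives $N\le T$ disjoint *windows* $(\tau_i,\tau_{i+1}]$, for $0\le i<N$. Only the last can be infinite.

Let $\rho$ be feasible. By Lemma 2, applied to each $u=w[\tau_i]$ with $i<N$, it reads in every window. Therefore
$$C_\rho\ge N. \tag{2}$$

Words without blanks have finitely many values of cras. From now on let $K$ exceed all the finite ones. Then $\rho_K$ reads exactly once in each finite window, at its end, so
$$C_{\rho_K}=N\quad\text{unless}\quad \tau_N=\infty\ \text{ and }\ T-\tau_{N-1}>K+1. \tag{3}$$
Thus $C_{\rho_K}\to N$ almost surely as $K\to\infty$. By (1) and dominated convergence, $\mathbb E\,C_{\rho_K}\to\mathbb E N$. Together with (2), this shows $c_{\inf}=\mathbb EN$ and proves the theorem when $\mathbb E\,C_\rho>\mathbb EN$.

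Otherwise (2) gives $C_\rho=N$ almost surely, so $\rho$ reads exactly once in each window. Let $u$ be a possible word at whose end an infinite window starts. This is a property of $u$ alone, since the recursion up to that point uses only prefixes of $u$.

On almost every run in $[u]$, the last read of $\rho$ is at position $|u|+d(u)$. Appending blanks does not change the set of matching runs, so the view is already deciding at that time. By (M), $T-|u|\le d(u)$ almost surely on $[u]$.

The law of $T-|u|$ given $[u]$ depends only on the outlook of $u$, and there are finitely many such outlooks. So a single $K$ bounds $T-|u|$ almost surely for all these $u$. By (3), $C_{\rho_K}=N=C_\rho$ almost surely. ∎

## 5. Agreement with the monitor of Grigore and Kiefer

This section only translates notation. The monitor in [1] stores a pair $(s,q)$, initially the type of the empty word. It stops if the pair is deciding. Otherwise it skips $k=\min\{K,\operatorname{cras}(s,q)\}$ letters and reads a letter $a$. It then stores a representative of the pairs reachable from $(s,q)$ along words matching $\bot^ka$. By induction, the stored pair is the type of some completion $u$ of the current view $v$.

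In [1], "deciding" and "confused" are defined for sets $B$ of pairs. The set $B$ is deciding if acceptance has probability 0 from all its pairs, or probability 1 from all of them. It is not confused if, from each of its pairs, reading everything almost surely updates $B$ to a deciding set. Finally, $\operatorname{cras}(s,q)$ is the supremum of the $k$ for which the set of pairs reachable from $(s,q)$ in exactly $k$ steps is not confused.

The outlook of a possible view is a mixture with positive weights over its completions. So the view is deciding (respectively safe) exactly when the set of types of its completions is deciding (respectively not confused). Applied to $u$ and $u\bot^k$, this shows that $(s,q)$ is deciding exactly when $u$ is, and that $\operatorname{cras}(s,q)=\operatorname{cras}(u)$.

By Lemma 1, $u$ and $v$ have the same outlook. So, step by step, the monitor makes the same choices as $\rho_K$, whichever representatives it stores.
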